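\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\SEP}{\operatorname{SEP}}
\newcommand{\IDP}{\operatorname{IDP}}
\newcommand{\WFN}{\operatorname{WFN}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\Po}{\mathcal P(\omega)}
\newcommand{\Hc}{\mathcal H_\chi}
\newcommand{\Mc}{\mathcal M_\chi}
\newcommand{\cont}{\mathfrak c}
\newcommand{\UU}{\mathcal U}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\var}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

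\begin{document}

\title{SEP, Cohen reals, and the cardinal $\aleph_{\omega_1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the principle SEP of Juh\'asz and Kunen implies
$\covM=\cont$ whenever $\cont\leq\aleph_{\omega+1}$. If $0^\sharp$ does
not exist, SEP allows just one exception to this equality: $\covM$ may be
singular of cofinality $\omega_1$, with $\cont$ as its successor. The
exception does occur. For every singular $\kappa$ of cofinality $\omega_1$
in $L$ there is a c.c.c.\ extension of $L$ satisfying SEP and
$\covM=\mathfrak d=\kappa<\cont$. Hence SEP and the
$(\aleph_1,\aleph_0)$-ideal property have different consequences for
cardinal invariants. We also show that $\Po$ has the ideal property in every
Cohen model, which answers a question of Fuchino and Geschke.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JK}, Juh\'asz and Kunen proposed the principle $\SEP$ as an axiom
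for the combinatorics of Cohen models, the extensions of models of CH by
Cohen reals. Fuchino and Geschke \cite{FG} brought it into a form in which it
can be compared with two stronger axioms, the $(\aleph_1,\aleph_0)$-ideal
property of Dow and Hart \cite{DH} and the weak Freese-Nation property
\cite{FKS}. We take their formulations as definitions.

\begin{defn}
Let $P$ be a partial order and $Q\subseteq P$. For $p\in P$ put
$Q\rest p=\{q\in Q:q\leq p\}$ and $Q\uparrow p=\{q\in Q:q\geq p\}$. We write
$Q\leq_\sigma P$ if each $Q\rest p$ has a countable cofinal subset and each
$Q\uparrow p$ has a countable coinitial subset.
\end{defn}

For a subalgebra of a Boolean algebra only the sets $Q\rest p$ need to be
checked. Throughout, $\chi$ is a sufficiently large regular cardinal.

\begin{defn}
Let $n\in\{0,1\}$. A model $N\prec\Hc$ is \emph{$\aleph_n$-covering} if
$N\cap[N]^{\leq\aleph_n}$ is cofinal in $[N]^{\leq\aleph_n}$. The set of
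$\aleph_0$-covering models of size $\aleph_1$ is denoted by $\Mc$.

Call $N$ \emph{good} for a partial order $P$ if $P\in N$ and
$P\cap N\leq_\sigma P$. Then $\SEP(P)$ says that the good members of $\Mc$
are cofinal in $[\Hc]^{\aleph_1}$, $\IDP(P)$ says that all members of $\Mc$
containing $P$ are good, and $\WFN(P)$ says that all $N\prec\Hc$ with
$\omega_1\cup\{P\}\subseteq N$ are good. If $P$ is not mentioned, it is $\Po$.
\end{defn}

Every $M\in\Mc$ includes $\omega_1$, so
$\WFN\Rightarrow\IDP\Rightarrow\SEP$. By \cite[Theorem 8.1]{FG}, $\SEP(P)$
implies that the good members of $\Mc$ are even stationary.

A basic test for such an axiom is whether it gives the cardinal invariants of
the continuum their Cohen values. In a Cohen model $\nonM=\aleph_1$ and
$\covM=\cont$, where $\mathcal M$ is the meager ideal, and these two
equations determine Cicho\'n's diagram (see \cite{Blass}). Fuchino, Geschke,
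and Soukup \cite{FGS} derived the Cohen values from $\WFN$, using for $\covM$
a hypothesis such as $\cont<\aleph_\omega$ or the non-existence of
$0^\sharp$. From $\SEP$, \cite[Theorem 2.3]{FG} obtains
$\nonM=\mathfrak g=\aleph_1$. For the large invariants it obtains only
$\covM\geq\aleph_2$ when CH fails.

This bound might seem to be all that can be expected, since $\SEP$ speaks only
of some models of size $\aleph_1$. It turns out that $\SEP$ reaches much
further.

\begin{thm}\label{positive}
Assume $\SEP$.
\begin{enumerate}
\item[a)] If $\cont\leq\aleph_{\omega+1}$, then $\covM=\cont$.
\item[b)] If $0^\sharp$ does not exist, then either $\covM=\cont$, or $\covM$
is a singular cardinal of cofinality $\omega_1$ and $\cont=\covM^+$.
\end{enumerate}
\end{thm}

Our main result is that the second alternative in b) cannot be removed.

\begin{thm}\label{negative}
Assume $V=L$ and let $\kappa$ be a singular cardinal of cofinality
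$\omega_1$. Then some c.c.c.\ extension satisfies $\SEP$ and
\[\covM=\mathfrak d=\kappa<\cont=\kappa^+.\]
\end{thm}

So, in the absence of $0^\sharp$, the first value of $\cont$ at which $\SEP$
fails to decide Cicho\'n's diagram is $\aleph_{\omega_1+1}$. The model of
Theorem \ref{negative} does not satisfy $\IDP$. A model of $\SEP+\neg\IDP$
was first built in \cite[Section 7]{FG}. It has $\cont=\aleph_2$, and there
Cicho\'n's diagram cannot tell the two principles apart.

Theorem \ref{positive} rests on Section \ref{sec-lift}, where we show that
under $\SEP$ \emph{every} $\aleph_1$-covering model is good. In Section
\ref{sec-cov} we deduce the theorem and restrict the sizes of MAD families.
In Section \ref{sec-cohen} we prove that all Cohen models satisfy $\IDP$,
which was left open in \cite[Section 3]{FG}. Sections \ref{sec-forcing} and
\ref{sec-model} contain the proof of Theorem \ref{negative}.

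\section{$\SEP$ implies the $\aleph_2$-$\IDP$}\label{sec-lift}

The results of this section hold for arbitrary partial orders.

\begin{thm}\label{lift}
Let $N\prec\Hc$ with $\omega_1\cup\{P\}\subseteq N$. Then
$P\cap N\leq_\sigma P$ in each of the following cases:
\begin{enumerate}
\item[a)] $\SEP(P)$ holds and $N$ is $\aleph_1$-covering;
\item[b)] $\IDP(P)$ holds and $N$ is $\aleph_0$-covering.
\end{enumerate}
\end{thm}

The point is the following closure property. Its proof extends the argument
that $\SEP$ excludes chains of type $\omega_2$ \cite[Lemma 5.2]{FG}.

\begin{lemma}\label{directed}
Assume $\SEP(P)$ and let $Q\subseteq P$. Suppose that every subset of $Q$ of
size at most $\aleph_1$ is contained in some $R\subseteq Q$ with
$R\leq_\sigma P$. Then $Q\leq_\sigma P$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $Q\rest p$ for $p\in P$. Suppose this
set has no countable cofinal subset. By recursion on $i<\omega_2$ choose
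$R_i$, $C_i$, and $q_i$ such that
\begin{itemize}
\item[(i)] $\bigcup_{j<i}(C_j\cup\{q_j\})\subseteq R_i\subseteq Q$ and
$R_i\leq_\sigma P$,
\item[(ii)] $C_i$ is a countable cofinal subset of $R_i\rest p$, and
\item[(iii)] $q_i\in Q\rest p$ lies below no element of $C_i$.
\end{itemize}
If $i<j$, then $q_i$ lies below an element of $C_j$, while $q_j$ lies below
no element of $C_i$.

Take a good $M\in\Mc$ containing $(q_i)_{i<\omega_2}$ and let
$\delta=M\cap\omega_2$. Since $M$ is $\aleph_0$-covering,
$\cf(\delta)=\omega_1$. For each $c\in C_\delta$ fix a countable cofinal
subset of $(P\cap M)\rest c$, and let $D$ be the union of these sets. Every
$q_i$ with $i<\delta$ lies below an element of the countable set $D$. So some
$d\in D$ lies above $q_i$ for cofinally many $i<\delta$. As $d\in M$,
elementarity gives $j>\delta$ with $q_j\leq d$. But then $q_j$ lies below an
element of $C_\delta$, a contradiction.
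\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We apply the lemma to $Q=P\cap N$. Let $X\subseteq Q$ have size at most
$\aleph_1$.

In case a) we may enlarge $X$ so that $X\in N$. By $\SEP(P)$ there is
$R\leq_\sigma P$ of size at most $\aleph_1$ with $X\subseteq R$. By
elementarity we can take $R\in N$, and then $R\subseteq N$.

In case b) build an increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of
countable elementary submodels of $N$ whose union $M$ includes $X\cup\{P\}$,
such that each $M_\alpha$ is included in a countable element of
$M_{\alpha+1}$. Then $M\in\Mc$, and $R=P\cap M$ is as required.
\end{proof}

In particular, $\SEP(P)$ implies the property called $\aleph_2$-$\IDP$ in
\cite{FG}. That hypothesis can therefore be deleted from Theorem 8.14 and
Corollary 8.16 of \cite{FG}.

\section{$\SEP$ gives many Cohen reals}\label{sec-cov}

Cofinalities of families of sets are taken with respect to inclusion.

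\begin{thm}\label{cov}
Let $\aleph_1\leq\mu<\cont$. If $\SEP$ holds and
$\cf([\mu]^{\aleph_1})\leq\mu$, then $\mu<\covM$. Under $\IDP$ it suffices
that $\cf([\mu]^{\aleph_0})\leq\mu$.
\end{thm}

We use Bartoszy\'nski's theorem \cite[Theorem 2.4.1]{BJ}: $\mu<\covM$ if and
only if for any $\mu$ functions in $\omega^\omega$ there is a function that
agrees with each of them infinitely often. The idea of extracting generic
reals from $\sigma$-embeddings comes from \cite{FGS}.

\begin{lemma}\label{equal}
Let $N\prec\Hc$ be good and $\aleph_0$-covering, and suppose
$2^\omega\not\subseteq N$. Then some $g\in\omega^\omega$ agrees infinitely
often with every $f\in\omega^\omega\cap N$.
\end{lemma}

\begin{proof}
Fix $x\in2^\omega\setminus N$. For $S\subseteq2^{<\omega}$ let $[S]$ be the
closed set of points all of whose initial segments are in $S$. Identifying
$\omega$ with $2^{<\omega}$, we see that
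$\{S\in\mathcal P(2^{<\omega})\cap N:x\in[S]\}$ has a countable coinitial
subset. Cover it by a countable family $\mathcal S\in N$ of subsets of
$2^{<\omega}$.

In $N$, list the uncountable sets $[S]$, $S\in\mathcal S$, as
$(K_n)_{n\in\omega}$, each infinitely often. Since $x$ belongs to no countable
set in $N$, every closed $C\in N$ with $x\in C$ includes some $K_n$. Still in
$N$, choose for each $n$ pairwise disjoint clopen sets $O_{n,k}$,
$k\in\omega$, all meeting $K_n$. Let $g(n)=k$ if $x\in O_{n,k}$, and $g(n)=0$
if there is no such $k$.

For $f\in\omega^\omega\cap N$ and $m\in\omega$, the closed set
$2^\omega\setminus\bigcup_{n\geq m}O_{n,f(n)}$ is in $N$ and includes no
$K_n$. So it does not contain $x$, and $g(n)=f(n)$ for some $n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
By the lemma it is enough to include a given set of size $\mu$ in a good
$\aleph_0$-covering model of size $\mu$. For $\mu=\aleph_1$ this is just
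$\SEP$.

For $\mu\geq\aleph_2$ take an increasing chain $(N_i)_{i<\omega_2}$ of
elementary submodels of size $\mu$ such that $N_0$ includes $\omega_1$ and the
given set, and $N_{i+1}$ includes a cofinal subset of $[N_i]^{\aleph_1}$. The
union $N$ is $\aleph_1$-covering, so it is good by Theorem \ref{lift}. It is
also $\aleph_0$-covering, since each element of $N$ of size $\aleph_1$ is the
union of an increasing $\omega_1$-chain of countable elements of $N$.

Under $\IDP$ use a chain of length $\omega_1$, cofinal subsets of
$[N_i]^{\aleph_0}$, and part b) of Theorem \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By a theorem of Miller \cite{Miller}, $\covM$ has uncountable cofinality.
Since $\cf([\aleph_n]^{\aleph_1})\leq\aleph_n$ for $1\leq n<\omega$, part a)
follows from Theorem \ref{cov}.

If $0^\sharp$ does not exist, Jensen's covering lemma gives
$\cf([\mu]^{\aleph_1})\leq\mu$ whenever $\cf(\mu)>\omega_1$. Suppose
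$\kappa=\covM<\cont$. Theorem \ref{cov} with $\mu=\kappa$ shows that
$\kappa\neq\aleph_1$ and $\cf(\kappa)\leq\omega_1$. Hence $\kappa$ is singular
of cofinality $\omega_1$. With $\mu=\kappa^+$ it shows that $\kappa^+<\cont$
is impossible.
\end{proof}

Another familiar feature of Cohen models is that no MAD family has size
strictly between $\aleph_1$ and $\cont$. This also follows from $\SEP$ as soon
as $\covM=\cont$.

\begin{thm}\label{mad}
Assume $\SEP$. Every MAD family of size greater than $\aleph_1$ has size at
least $\covM$.
\end{thm}

\begin{proof}
Let $\mathcal A$ be almost disjoint with $\aleph_1<|\mathcal A|<\covM$. For
each good $M\in\Mc$ pick $a_M\in\mathcal A\setminus M$ and a countable
subalgebra $B_M\in M$ of $\Po$ that includes a cofinal subset of
$M\cap\mathcal P(\omega\setminus a_M)$. By pressing down, $B_M$ has a constant
value $B$ on a stationary set $\mathcal S$. Call $z\in B$ \emph{large} if
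$a_M\subseteq^*z$ for stationarily many $M\in\mathcal S$. Large sets are
infinite, and $\omega$ is large.

Let $z$ be large and $b\in\mathcal A$. For each $M\in\mathcal S$ with $b\in M$
and $a_M\subseteq^*z$, the set $b\setminus a_M$ is cofinite in $b$ and
therefore in $M$. So there is $y\in B$ with $b\subseteq^*y$ and
$y\cap a_M=\emptyset$. One $y$ works for stationarily many such $M$. Then
$z\setminus y$ is large and almost disjoint from $b$.

Consider the pairs $(s,z)$ with $s\subseteq\omega$ finite and $z$ large, and
let $(s',z')\leq(s,z)$ if $s\subseteq s'\subseteq s\cup z$ and
$z'\subseteq z$. This order is countable, so it has a filter meeting any given
family of fewer than $\covM$ dense sets. We obtain an infinite set almost
disjoint from all members of $\mathcal A$.
\end{proof}

\section{$\IDP$ holds in Cohen models}\label{sec-cohen}

\begin{thm}\label{cohen}
If $V$ satisfies {\rm CH} and $G$ is $\Fn(I,2)$-generic over $V$, then $V[G]$
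satisfies $\IDP$.
\end{thm}

Here and in Section \ref{sec-model} we need a standard fact
(cf.\ \cite[Lemma 3.2]{FG}).

\begin{lemma}\label{countable}
Let $W[H]$ be an extension of $W$ by a countable forcing and let
$x\in\Po\cap W[H]$. Then $W\cap\mathcal P(x)$ has a countable cofinal subset.
\end{lemma}

\begin{proof}
Take the sets $\{n:q\Vdash n\in\dot x\}$ for $q\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohen}]
Work in $V[G]$. Let $\mathcal S=[I]^{\leq\aleph_0}\cap V$, and for
$S\in\mathcal S$ let $R_S=\Po\cap V[G\rest S]$. Then
\begin{itemize}
\item[(i)] $\mathcal S$ is cofinal in $[I]^{\leq\aleph_0}$ and closed under
finite intersections;
\item[(ii)] the sets $R_S$ increase with $S$, have size $\aleph_1$, cover
$\Po$, and satisfy $R_S\leq_\sigma\Po$;
\item[(iii)] if $y\in R_S$, $x\in R_T$, and $y\subseteq x$, then
$y\subseteq z\subseteq x$ for some $z\in R_{S\cap T}$.
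\end{itemize}
For (iii), work over $V[G\rest(S\cap T)]$ and take a condition $(p,q)$ in the
generic filter on $\Fn(S\setminus T,2)\times\Fn(T\setminus S,2)$ forcing
$\dot y\subseteq\dot x$. Then $z=\{n:q\Vdash n\in\dot x\}$ works.

Let $M\in\Mc$. By elementarity $M$ contains some system satisfying
(i)--(iii). Only these properties will be used, so we keep the notation for
it. Given $x\subseteq\omega$, choose $T\in\mathcal S$ with $x\in R_T$, and
$S_0\in\mathcal S\cap M$ with $T\cap M\subseteq S_0$. Note that
$R_{S_0}\subseteq M$. Every $y\in M\cap\mathcal P(x)$ lies in some $R_S$ with
$S\in M$, and then $S\cap T\subseteq S_0$. By (iii), $R_{S_0}\rest x$ is
cofinal in $M\cap\mathcal P(x)$, and by (ii) it has a countable cofinal subset.
\end{proof}

In \cite{FGSS} a Cohen model without $\WFN$ is obtained from GCH and Chang's
conjecture
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$.
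Thus, relative to the consistency of these assumptions, we have

\begin{corollary}
$\IDP(\Po)$ does not imply $\WFN(\Po)$.
\end{corollary}

\section{A forcing that predicts its own bits}\label{sec-forcing}

For the next two sections assume $V=L$, let $\kappa$ be singular of cofinality
$\omega_1$, and let $\lambda=\kappa^+$. Apart from GCH we use only the
following two objects.
\begin{itemize}
\item[(A)] A set $\Lambda$ of $\lambda$ strictly increasing functions from
$\omega_1$ to $\kappa$ such that the ranges of any $\aleph_2$ of them can be
made pairwise disjoint by removing a countable set from each.
\item[(B)] A cofinal family $\ZZ\subseteq[\Lambda]^{\leq\aleph_0}$, closed
under finite intersections, each of whose members has only countably many
subsets in $\ZZ$.
\end{itemize}
The first comes from the principle $\mathrm{ADS}_\kappa$, a consequence of
$\square_\kappa$ \cite[Section 4]{CFM}. It provides $\kappa^+$ cofinal subsets
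of $\kappa$, any $\kappa$ of which have pairwise disjoint final segments. We
thin them out to order type $\omega_1$ and take their enumerations. For the
second, recall that in $L$ every set carries a cofinal Kurepa family, that is,
a cofinal family of countable subsets with only countably many traces on each
countable set \cite[Section 7.6]{Tod}. We close such a family under finite
intersections.

The plan is to add a function $m:\Lambda\to2$, which makes $\cont=\lambda$.
If $Z\in\ZZ$ and the restrictions $x\rest\alpha$, $x\in Z$, are distinct, we
also add a partial function on the set of these restrictions that predicts
$m\rest Z$ with finitely many errors. There are only $\kappa$ predictions, and
they will bound all reals. On the other hand, a suitable model omitting $x$
contains only countably many restrictions of $x$, and this will give $\SEP$.

The forcing is of the kind introduced by Hechler \cite{Hechler}. The use of
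partial functions to bound new reals is reminiscent of Grigorieff forcing
\cite{Grig} and of Jensen's sealing of antichains \cite{Jensen}.

\begin{defn}
A \emph{narrow index} is a triple $i=(\alpha_i,u_i,\UU_i)$ where
$\alpha_i<\omega_1$, $u_i$ is a countable set of functions from $\alpha_i$ to
$\kappa$, and $\UU_i$ is a countable family of subsets of $u_i$ that contains
$u_i$ and is closed under finite intersections. A \emph{wide index} is a
triple $(\omega_1,Z,\ZZ\cap\mathcal P(Z))$ with $Z\in\ZZ$. We use the same
notation for its entries and call $\alpha_i$ the \emph{level} of $i$.

For $v\in\UU_i$ let $i|v=(\alpha_i,v,\UU_i\cap\mathcal P(v))$. If
$\beta\leq\alpha_i$ is countable and $t\mapsto t\rest\beta$ is one-to-one on
$u_i$, let $i/\beta$ be the index of level $\beta$ obtained by transporting
$u_i$ and $\UU_i$ along this map.

For each narrow $i$ and $t\in u_i$ we have a \emph{narrow variable}
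$\var it$, with values in $\{0,1,*\}$. Each $x\in\Lambda$ is a \emph{wide
variable}, with values in $\{0,1\}$. For wide $i$ we put $\var ix=x$. A
\emph{point} is an assignment of values to all variables. A point $z$
\emph{satisfies} the \emph{arrow} $a\to b$ between variables $a$ and $b$ if
$z(a)=*$ or $z(a)=z(b)$.
\end{defn}

The value $*$ means that no prediction is made. Since
$\kappa^{\aleph_0}=\kappa$, there are $\kappa$ narrow indices.

\begin{defn}
Let $i$ be narrow and $j$ any index, and let $v\in\UU_i$ and $w\in\UU_j$
satisfy $i|v=(j|w)/\alpha_i$. Suppose that $\alpha_i<\alpha_j$ or
$j=i|v\neq i$. Then the set of arrows
\[\var i{t\rest\alpha_i}\to\var jt\qquad(t\in w)\]
is a \emph{link} from $i$ to $j$. It is \emph{basic} if $v=u_i$ or $j=i|v$.
\end{defn}

If $j$ is wide, the same set of arrows is a link from $i$ to $j|w$. Each link
is a one-to-one partial map on variables. Along a link the level increases, or
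it stays fixed and the set $u_i$ shrinks. So in a union of finitely many links
the paths have bounded length, and only finitely many start or end at any
given variable.

\begin{lemma}\label{links}
{\rm a)} The composition of a link from $i$ to $j$ and a link from $j$ to $k$
is a link from $i$ to $k$.

{\rm b)} A link from $i$ to $j$ that is not basic is the composition of two
basic links through an index $i|v$.

{\rm c)} Let $\ell$ and $\ell'$ be links from $i$ and $i'$ that have a target
variable in common, and let $\alpha_{i'}\leq\alpha_i$. Then there are
$k=i|v$ and maps $e$ from $i$ to $k$ and $e'$ from $i'$ to $k$, each a link or
the identity, such that $\ell(a)=\ell'(a')$ implies $e(a)=e'(a')$.
\end{lemma}

\begin{proof}
a) Let $w\in\UU_j$ describe the targets of the first link and $w'\in\UU_j$ the
sources of the second. Then $w\cap w'\in\UU_j$ corresponds to sets
$v\in\UU_i$ and $y\in\UU_k$, and
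$i|v=(j|(w\cap w'))/\alpha_i=(k|y)/\alpha_i$. If $\alpha_i=\alpha_k$, then $k$
is a proper restriction of $i$.

b) This is immediate from the definition.

c) Let the links go to $j$ and $j'$, with targets described by $w$ and $w'$.
Either $j=j'$ or both are wide. In both cases $j|(w\cap w')=j'|(w\cap w')$.
Let $k=(j|(w\cap w'))/\alpha_i$. Then $k$ is a restriction of $i$, and
$k/\alpha_{i'}$ is a restriction of $i'$. This gives $e$ and $e'$. If
$\ell(a)=\ell'(a')=\var jt$, then $e(a)=e'(a')=\var k{t\rest\alpha_i}$.
\end{proof}

\begin{defn}
Let $\sigma$ assign values to finitely many variables, and let $L$ be a union
of finitely many links with finitely many arrows deleted. Let $[\sigma,L]$ be
the set of points that extend $\sigma$ and satisfy all arrows in $L$. The
forcing $\PP$ consists of the non-empty sets $[\sigma,L]$, ordered by
inclusion.

The pair $(\sigma,L)$ is \emph{normal} if for each arrow $a\to b$ in $L$,
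\begin{itemize}
\item[(i)] $b\in\dom(\sigma)$ implies $a\in\dom(\sigma)$, and
\item[(ii)] if $a\in\dom(\sigma)$ and $\sigma(a)\neq*$, then
$b\in\dom(\sigma)$ and $\sigma(b)=\sigma(a)$.
\end{itemize}
\end{defn}

Two conditions are compatible exactly if they intersect. Conditions are closed
subsets of a compact space and depend on countably many variables. We
reinterpret them in generic extensions. By compactness this preserves
inclusion and disjointness.

If $(\sigma,L)$ is normal, then $[\sigma,L]$ contains every extension of
$\sigma$ that gives the value $*$ to all remaining narrow variables. We call
these points the \emph{trivial extensions} of $\sigma$.

\begin{lemma}\label{ccc}
The conditions given by normal pairs are dense, and $\PP$ is c.c.c.
\end{lemma}

\begin{proof}
Let $z\in[\sigma,L]$. Let $F_0$ be the closure of $\dom(\sigma)$ under
$L$-predecessors. Let $F_1$ consist of $F_0$ and the ends of all $L$-paths
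starting at some $a\in F_0$ with $z(a)\neq*$. Let $F_2$ be the closure of $F_1$
under $L$-predecessors. These sets are finite. If $\sigma'$ agrees with $z$ on
$F_1$ and has value $*$ on $F_2\setminus F_1$, then $(\sigma',L)$ is normal
and $\sigma\subseteq\sigma'$.

Now take uncountably many normal pairs. We may assume that the finite sets of
narrow indices occurring in them form a $\Delta$-system. The root has only
countably many variables, so we may assume that all the assignments have the
same restriction to these. By a second $\Delta$-system argument we may assume
that they are compatible on the wide variables.

Let $(\sigma,L)$ and $(\sigma',L')$ be two of the pairs, and let $z$ be a
trivial extension of $\sigma\cup\sigma'$. If $a\to b$ is in $L$ and
$z(a)\neq*$, then $a\in\dom(\sigma)$, so $z(b)=z(a)$ by normality. The same
holds for $L'$. Hence $z$ lies in both conditions.
\end{proof}

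A generic filter $G$ determines a point $z_G$ lying in all its members. A
trivial extension violates only finitely many arrows of any link. Therefore,
by density, $z_G$ satisfies all but finitely many arrows of every link. Also,
the trivial extensions of $\sigma$ are arbitrary on the remaining wide
variables. So $z_G$ yields distinct reals on disjoint countably infinite
subsets of $\Lambda$ enumerated in $V$. As
$|\PP|=\lambda=\lambda^{\aleph_0}$, the forcing makes $\cont=\lambda$.

\begin{defn}
Let $K$ be a set of indices. The \emph{$K$-variables} are the variables
$\var it$ with $i\in K$. Call $K$ \emph{closed} if
\begin{itemize}
\item[(i)] $i|v\in K$ whenever $i\in K$ and $v\in\UU_i$, and
\item[(ii)] for each $Z\in\ZZ$ the set of $K$-variables in $Z$ is a union of
finitely many sets $u_k$ with $k\in K$ wide.
\end{itemize}
Let $\PP_K$ be the set of conditions that can be described using only
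$K$-variables and links between members of $K$.
\end{defn}

The union of two closed sets is closed. Any countably many conditions lie in
$\PP_K$ for some countable closed $K$ whose wide indices are exactly those $k$
with $u_k\subseteq Z$, for a fixed $Z\in\ZZ$. This follows from (B). Note that
the normalization in Lemma \ref{ccc} does not leave $\PP_K$.

\begin{lemma}\label{complete}
If $K$ is closed, then $\PP_K$ is a complete subforcing of $\PP$.
\end{lemma}

\begin{proof}
Compatibility means the same in both orders. Given a normal pair $(\sigma,L)$,
it is enough to find $r\in\PP_K$ such that every point of $r$ agrees on the
$K$-variables with a point of $[\sigma,L]$.

Let $\mathcal L$ be the finite set consisting of the links used in $L$ and
their compositions. There is a finite set $\mathcal L^*$ of links between
members of $K$ such that
\begin{itemize}
\item[(1)] every arrow of $\mathcal L$ between $K$-variables is an arrow of
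$\mathcal L^*$, and
\item[(2)] if $a\to b$ and $a'\to b$ are arrows of $\mathcal L$ and $a$, $a'$
are $K$-variables, then there is a variable $c$ such that each of $a$, $a'$
equals $c$ or has an arrow of $\mathcal L^*$ to $c$.
\end{itemize}
For (1), only links to wide indices need attention, and clause (ii) of
closedness replaces each by finitely many links within $K$. Statement (2)
follows from Lemma \ref{links} c) and clause (i).

Let $F=\dom(\sigma)$. Let $r$ require that the $K$-variables in $F$ have the
values given by $\sigma$, and that all arrows of $\mathcal L^*$ with source
outside $F$ are satisfied. The trivial extensions of $\sigma$ lie in $r$, so
$r\in\PP_K$.

Let $y\in r$. Define $z$ to agree with $y$ on the $K$-variables and with
$\sigma$ on $F$. For any other variable $b$, put $z(b)=y(a)$ if there is an
$L$-path to $b$ from a $K$-variable $a\notin F$ with $y(a)\neq*$. By (2) this
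does not depend on $a$. If there is no such path, put $z(b)=*$, or $z(b)=0$ if
$b$ is wide.

Let $a\to b$ be in $L$ with $z(a)\neq*$. If $a\in F$, then $z(b)=z(a)$ by
normality. If $a\notin F$, then $b\notin F$, and there is an $L$-path to $b$
from a $K$-variable $a_0\notin F$ with $y(a_0)=z(a)$. Now $z(b)=y(a_0)$, by (1)
if $b$ is a $K$-variable and by the definition of $z$ otherwise. Thus
$z\in[\sigma,L]$.
\end{proof}

\section{$\SEP$ does not imply $\mathfrak d=\cont$}\label{sec-model}

Let $G$ be $\PP$-generic over $V$. Theorem \ref{negative} will follow from
three lemmas. As in \cite[Section 7]{FG}, we verify $\SEP$ by showing that
every real is added over the relevant submodels by a countable forcing. We
first select these submodels.

\begin{lemma}\label{models}
In $V$, every subset of $\Hc$ of size $\aleph_1$ is included in a model
$M\prec\Hc$ of size $\aleph_1$ such that ${}^\omega M\subseteq M$ and
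\begin{itemize}
\item[$(*)$] if $x\in\Lambda$ and $\ran(x)\subseteq M$, then $x\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose this fails for some set. Using CH, build a continuous chain
$(M_\delta)_{\delta<\omega_2}$ of elementary submodels of size $\aleph_1$
including that set, with each $M_{\delta+1}$ closed under countable sequences.
If $\cf(\delta)=\omega_1$, then $M_\delta$ is also closed under countable
sequences. So there is $x_\delta\in\Lambda\setminus M_\delta$ with
$\ran(x_\delta)\subseteq M_\delta$, and we put it into $M_{\delta+1}$.

The $x_\delta$ are distinct. By (A) there are distinct ordinals
$\gamma_\delta\in\ran(x_\delta)\subseteq M_\delta$. By Fodor's lemma,
$\aleph_2$ of them lie in a single model of the chain, which is impossible.
\end{proof}

\begin{lemma}\label{sep}
$V[G]$ satisfies $\SEP$.
\end{lemma}

\begin{proof}
Let $M$ be as in Lemma \ref{models}, with $\kappa,\Lambda,\ZZ,\PP\in M$. By
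the c.c.c., the models $M[G]$ belong to $\Mc$ in $V[G]$ and are cofinal there
(see \cite[Lemma 3.3]{FG}). We show that $M[G]$ is good.

Let $K_M$ be the set of indices in $M$. It is closed. Indeed, for $Z\in\ZZ$ the
countable set $Z\cap M$ is in $M$, so it is covered by some $Z'\in\ZZ\cap M$,
and $Z\cap M=Z\cap Z'\in\ZZ\cap M$. We have $\PP_{K_M}=\PP\cap M$. By the
c.c.c.\ and the closure of $M$ under countable sequences,
\[\Po\cap M[G]=\Po\cap V[G\cap M].\]
Any subset of $\omega$ in $V[G]$ has a $\PP_{K_0}$-name for some countable
closed $K_0$. Let $K=K_M\cup K_0$. By Lemmas \ref{countable} and
\ref{complete}, it suffices to show that $\PP_K/(G\cap M)$ is equivalent to a
countable forcing.

\emph{Claim 1.} The conditions described by basic links are dense in $\PP_K$.

Let $(\sigma,L)$ be a normal pair for $\PP_K$ and $z$ a trivial extension of
$\sigma$. Replace each link that is not basic by its two factors from Lemma
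\ref{links} b), deleting the finitely many arrows that $z$ violates. This
implies all but finitely many of the original arrows. Fix the values at both
ends of the remaining ones according to $z$. The resulting condition contains
$z$ and is included in $[\sigma,L]$.

\emph{Claim 2.} Only countably many basic links between members of $K$ lie
outside $M$.

A basic link from $i$ to $i|v$ is one of countably many determined by $i$, and
these are all in $M$ if $i\in M$. The same holds, with $j$ in place of $i$,
for the basic links from $(j|w)/\beta$ to a narrow $j$. Since $K\setminus M$
is countable, it remains to count links to wide indices.

Such a basic link can be viewed as going from $j/\beta$ to $j$, where $j\in K$
is wide. If $u_j\subseteq M$, then the link is in $M$. Otherwise $j\in K_0$
and there is $x\in u_j\setminus M$. By $(*)$ we have $x\rest\beta\notin M$,
and hence $j/\beta\notin M$, for all sufficiently large $\beta<\omega_1$. So
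$j/\beta\in K$ for only countably many $\beta$. This proves Claim 2.

There are also only countably many $K$-variables outside $M$. By the two
claims there is a countable set $D$ such that the conditions $p\cap d$ with
$p\in\PP\cap M$ and $d\in D$ are dense in $\PP_K$. For $p\in G\cap M$, the
conditions $p\cap d$ and $d$ are equivalent in the quotient. So the quotient
has a countable dense subset.
\end{proof}

\begin{lemma}\label{bound}
Every $g\in\omega^\omega\cap V[G]$ is bounded by a function in
$V[G\cap\PP_{K_1}]$ for some countable closed set $K_1\in V$ of narrow indices.
\end{lemma}

\begin{proof}
For $n\in\omega$ fix a maximal antichain $D_n$ deciding $\dot g(n)$. Choose a
countable closed $K_0$ with all $D_n\subseteq\PP_{K_0}$ whose wide indices are
the restrictions of a single index $j^*$. Let $Z=u_{j^*}$ and let $K^-$ be the
set of narrow indices in $K_0$. Choose $\alpha<\omega_1$ above the levels of
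all members of $K^-$ such that $x\mapsto x\rest\alpha$ is one-to-one on $Z$.
Put
\[j=j^*/\alpha,\qquad J=\{j|v:v\in\UU_j\},\qquad K_1=K^-\cup J.\]
We identify $x\in Z$ with $x\rest\alpha$, and say that a $J$-variable
$\var kx$ lies \emph{over} $x$. No link goes from $J$ to $K^-$. If we replace
the targets of a link from $K^-$ to $J$ by the wide variables over which they
lie, we get a link to $j^*$. Conversely, a link from $K^-$ to $j^*$ becomes a
link to $j$ if each target $x$ is replaced by $\var jx$.

We regard conditions in $\PP_{K_0}$ as sets of pairs $(y,m)$, where $y$
assigns values to the $K^-$-variables and $m\in2^Z$. For an assignment $z$ to
the $K_1$-variables and a finite $E\subseteq Z$, let $C(z,E)$ be the set of
pairs $(y,m)$ such that $y\subseteq z$, and $m(x)=z\var jx$ whenever
$x\notin E$ and $z\var jx\neq*$.

\emph{Claim.} Let $n\in\omega$ and let $E\subseteq Z$ be finite. For densely
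many $q\in\PP_{K_1}$ there is a finite $D\subseteq D_n$ such that
$C(z,E)\subseteq\bigcup D$ for all $z\in q$.

Start with $p=[\sigma,L]\in\PP_{K_1}$, where $(\sigma,L)$ is normal, and let
$z_0$ be a trivial extension of $\sigma$. Enlarging $E$ only enlarges
$C(z,E)$, so we may assume that all $J$-variables in $\dom(\sigma)$ lie over
$E$. Let $\Theta(y,m)$ be the assignment to the $K_1$-variables that extends
$y$, agrees with $z_0$ on the $J$-variables over $E$, and has value $m(x)$ on
the $J$-variables over $x\notin E$. Call a condition in $\PP_{K_0}$
\emph{free} if it has a description that mentions no variable in $E$.

First, there is a free $r$ with $\Theta[r]\subseteq p$. Its requirements are as
follows.
\begin{itemize}
\item[(1)] The $K^-$-variables that are in $\dom(\sigma)$, or have an
$L$-arrow to a $J$-variable over $E$, take the values given by $z_0$.
\item[(2)] The arrows of $L$ between $K^-$-variables are satisfied.
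\item[(3)] If $L$ has an arrow from a $K^-$-variable $a$ to a $J$-variable
over $x\notin E$, then $a\to x$ is satisfied.
\end{itemize}
By normality, $z_0(a)=*$ for all $a$ as in (3), so $r\neq\emptyset$. An arrow
of $L$ between $J$-variables joins two variables over the same $x$, so it is
satisfied by every $\Theta(y,m)$. Together with (1)--(3) this gives
$\Theta[r]\subseteq p$.

Second, let $r$ be free and $\tau\in2^E$. Then $r\cap\{(y,m):\tau\subseteq m\}$
is a condition, so it shares a point $(y_0,m_0)$ with some $d\in D_n$. From a
description of $d$, delete the assignments to variables in $E$ and the
finitely many arrows into $E$. Then fix the sources of the deleted arrows
according to $y_0$. Intersecting with $r$, we obtain a free $r'\subseteq r$
such that every $(y,m)\in r'$ with $\tau\subseteq m$ lies in $d$. Treating all
$\tau\in2^E$ in turn, we arrive at a free $r^*$ and a finite $D\subseteq D_n$
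with
\[\Theta[r^*]\subseteq p\qquad\text{and}\qquad r^*\subseteq\bigcup D.\]

Third, in a description of $r^*$ that does not mention $E$, replace each wide
variable $x$ by $\var jx$. This describes a set $q'$ that includes
$\Theta[r^*]$. Hence $q=p\cap q'$ is a condition in $\PP_{K_1}$. Let $z\in q$
and $(y,m)\in C(z,E)$. If $r^*$ prescribes a value for $x$, then $z\var jx$,
and so $m(x)$, has this value. If $r^*$ requires $a\to x$ and $y(a)\neq*$,
then $m(x)=z\var jx=y(a)$. The other requirements of $r^*$ concern only $y$
and are shared by $q'$. So $(y,m)\in r^*$, and the claim is proved.

Now let $z$ be the restriction of $z_G$ to the $K_1$-variables. Since $z_G$
satisfies almost all arrows $\var jx\to x$, $x\in Z$, there is a finite $E$
such that the restriction of $z_G$ to the $K_0$-variables lies in $C(z,E)$.
The members of $D_n$ are pairwise disjoint. So, by the claim and Lemma
\ref{complete}, only finitely many of them meet $C(z,E)$. Let $f(n)$ be the
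largest value of $\dot g(n)$ forced by one of these. Whether a condition meets
the compact set $C(z,E)$ is absolute, so $f\in V[G\cap\PP_{K_1}]$. The member
of $G\cap D_n$ contains $z_G$, and therefore $g(n)\leq f(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
We have seen that $\PP$ is c.c.c.\ and that $V[G]$ satisfies $\SEP$ and
$\cont=\kappa^+$. There are $\kappa$ countable closed sets $K_1$ of narrow
indices, and each $\PP_{K_1}$ is countable. By Lemma \ref{bound} and CH in
$V$, it follows that $\mathfrak d\leq\kappa$.

For regular $\mu$ with $\aleph_2\leq\mu<\kappa$ we have
$\cf([\mu]^{\aleph_1})=\mu$ in $V$, and hence in $V[G]$. Theorem \ref{cov}
gives $\kappa\leq\covM$. Since $\covM\leq\mathfrak d$, the proof is complete.
\end{proof}

In $V[G]$ we also have $\cf([\kappa]^{\aleph_0})=\kappa$. So $\IDP$ fails
there, by the last statement of Theorem \ref{cov}.

\section{Conclusion}

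It was observed in \cite{FG} that most known consequences of $\WFN$ follow
from $\SEP$. For the equation $\covM=\cont$ we can now say how far this goes.
If $0^\sharp$ does not exist, the equation follows from $\SEP$ unless $\cont$
is the successor of a singular cardinal of cofinality $\omega_1$, and at every
such cardinal it can fail. The reason is that $\SEP$ extends to large models
through $\aleph_1$-covering, whereas $\IDP$ needs only $\aleph_0$-covering.

Our results have two limits. First, they do not decide whether $\SEP$, or even
$\WFN$, allows $\covM=\aleph_{\omega+1}<\cont$. By Theorem \ref{positive} a
model for this would require large cardinals. Second, among the invariants
above $\covM$ we have shown only that $\mathfrak d$ can be smaller than
$\cont$. It would be interesting to know whether $\SEP$ is also consistent
with the cofinality of the null ideal being smaller than $\cont$.

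\end{document}
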